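\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title[Foliations over arbitrary exterior domains]{On foliations by minimal graphs over arbitrary exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega=\R^n\setminus K$, $n\geq3$, be an exterior domain, with no regularity assumed. The bounded solutions of the minimal surface equation in $\Omega$ which vanish on $\partial\Omega$ are indexed by their limits at infinity, which fill an interval $[-c^*,c^*]$. We determine $c^*$ up to a factor depending only on $n$: it is comparable to
\[
\Big(\sup_\Omega\frac{h^2}{d^2}+\sup_\Omega\frac{\mathbf G(h|\nabla^2h|^2)}{h}\Big)^{-1/2},
\]
where $1-h$ is the capacitary potential of $K$, $d$ is the distance to $K$ and $\mathbf G$ is the Green operator of the Laplacian. This gives a necessary and sufficient condition for the existence of a nontrivial foliation. It holds for all $C^{1,\alpha}$ domains and fails for some $C^1$ domains.

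We also prove that the ball is the only maximizer of $c^*$ among sets of given perimeter, among sets of given capacity, and among smooth star-shaped sets of given volume. The sharp perimeter bound extends to arbitrary continuous boundary data. These results improve a theorem of Aiolfi, Bustos and Ripoll.
\end{abstract}
\maketitle

\section{Introduction}

By an exterior domain we mean a connected open set $\Omega\subset\R^n$ whose complement $K$ is compact and nonempty. Given $\varphi\in C^0(\partial\Omega)$, the exterior Dirichlet problem for the minimal surface equation is
\begin{equation}\label{EDP}
\left\{\begin{array}{l}
\M(u):=\operatorname{div}\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,\quad u\in C^2(\Omega)\cap C^0(\overline\Omega),\\[2mm]
u|_{\partial\Omega}=\varphi.
\end{array}\right.
\end{equation}

In the plane this problem may have no solution, as N. Kutev and F. Tomi \cite{KT} showed, and it may have many. R. Krust \cite{Kr} proved that the region between two solutions with the same normal at infinity is foliated by solutions, and J. Ripoll and F. Tomi \cite{RT} constructed such foliations. E. Kuwert \cite{K} extended Krust's theorem to all dimensions.

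For $n\geq3$, the existence of foliations is due to A. Aiolfi, D. Bustos and J. Ripoll \cite{ABR}. They take $\varphi=0$ and $\Omega$ of class $C^{2,\alpha}$, and obtain one bounded leaf for each value of the largest inclination along $\partial\Omega$. They prove that the limit $c^*$ of the top leaf at infinity satisfies
\begin{equation}\label{old}
\sigma_n\rho\leq c^*\leq\sigma_n\varrho,\qquad \sigma_n=\int_1^\infty\frac{dt}{\sqrt{t^{2n-2}-1}},
\end{equation}
where $\rho$ is the radius of the interior sphere condition of $K$ and $\varrho$ is the circumradius of $K$. They leave open the continuity of the top leaf at $\partial\Omega$ and the estimation of the heights when $\varphi\neq0$. More recent work on the exterior problem treats Weingarten surfaces \cite{B} and $BV$ minimizers of integrals with linear growth \cite{BF}. We know of no earlier improvement of (\ref{old}).

The two sides of (\ref{old}) can be arbitrarily far apart, and the left side gives nothing for rough domains. In this paper we find the order of magnitude of $c^*$ for every exterior domain, in terms of the Laplacian alone. In particular we characterize the domains for which the foliation exists. Keeping the sharp constant, we also replace $\varrho$ by smaller radii and $\rho$ by a larger one, and we do this for every leaf. For arbitrary $\varphi$ we obtain a sharp bound for the total height of the foliation. The top leaf for $\varphi=0$ turns out to be H\"older continuous, with the optimal exponent $1/2$. Theorem \ref{mt} contains the precise statements.

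Several ingredients come from other work. The filling of the region between two solutions, in Step 1 of the proof, is the Krust--Kuwert theorem. The subharmonic function of Step 2 is the Euclidean counterpart of one used by M. Lai \cite{La} in an overdetermined problem for maximal graphs in Minkowski space. The resulting gradient comparison, and the boundary derivative and Pohozaev identity of Step 6, also have counterparts there. For harmonic functions, monotonicity formulas like that of Step 3 are in \cite{AM}. The change of unknown in Step 7 is C. Epstein's envelope of horospheres \cite{E}, applied here to the Euclidean mean curvature; compare M. Traizet's correspondence in the plane \cite{T}. Pointwise bounds on Green potentials are known as solvability criteria for semilinear equations \cite{KV}.

We do not study unbounded solutions, and we do not characterize the nonzero data for which (\ref{EDP}) is solvable.

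\section{Fundamental solutions}

From now on $n\geq3$, and $\omega$ is the area of the unit sphere of $\R^n$. For a function $u$ we write
\[
\theta=\arctan|\nabla u|,\qquad W=\sqrt{1+|\nabla u|^2},\qquad X_u=\nabla u/W,
\]
so that $|X_u|=\sin\theta$. The fundamental solutions are the half catenoids
\[
v_\lambda(r)=\lambda\int_1^{r/\lambda}\frac{dt}{\sqrt{t^{2n-2}-1}},\qquad r=|x|\geq\lambda,
\]
and their translates. On $v_\lambda$ we have $\sin\theta=(\lambda/r)^{n-1}$, and therefore
\begin{equation}\label{cat}
\sigma_n\lambda-v_\lambda=\lambda\,g(\theta),\qquad g(\theta):=\frac1{n-1}\int_0^\theta(\sin t)^{-\frac1{n-1}}\,dt .
\end{equation}
In particular $g(\pi/2)=\sigma_n$. The positive radial solution which vanishes on a sphere of radius $r$, and has $\theta=\gamma$ there, tends to $\sigma(\gamma)r$ at infinity, where
\begin{equation}\label{sig}
\sigma(\gamma):=g(\gamma)(\sin\gamma)^{\frac1{n-1}}=\int_1^\infty\frac{\sin\gamma\,dt}{\sqrt{t^{2n-2}-\sin^2\gamma}}\leq\sigma_n\sin\gamma .
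\end{equation}
Note that $\sigma(\pi/2)=\sigma_n$ and $g/g'=(n-1)\sigma$.

A bounded solution $u$ in an exterior domain has bounded slope near infinity, by the interior gradient estimate. By Proposition 3 of \cite{S} it then has an expansion
\[
u=c-a|x|^{2-n}+O(|x|^{1-n}),
\]
which may be differentiated. We call $c$ the \emph{height} of $u$. The flux of $X_u$ through the boundary of any smooth bounded open set containing $K$ is $F=(n-2)\omega a$. If $u<c$ then $a>0$, as one sees by comparing $c-u$ with $\sigma_n\varepsilon-v_\varepsilon$ outside a large ball, for small $\varepsilon$. In this case we define $\lambda>0$ by $F=\omega\lambda^{n-1}$, and the expansion gives
\begin{equation}\label{lim}
\lim_{|x|\to\infty}\frac{g(\theta)}{c-u}=\frac1\lambda .
\end{equation}

\section{The result and its proof}

We use the comparison principle, the strong maximum principle and the standard interior estimates, all of which are in \cite{GT}. By a supersolution we mean a bounded function in $C^0(\overline\Omega)$ which is, locally in $\Omega$, the minimum of finitely many $C^2$ functions with $\M\leq0$. Subsolutions are defined symmetrically. If a subsolution lies below a supersolution, Perron's method gives a solution between them. This has the following consequence.

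\smallskip
\noindent(P) \emph{If a supersolution $w\geq0$ vanishes on $\partial\Omega$ and $\liminf_{|x|\to\infty}w\geq c>0$, then there is a solution $u\leq w$ of height $c$ vanishing on $\partial\Omega$.}
\smallskip

\noindent Indeed, take a ball $B_R\supset K$ with $\sigma_nR>c$. The function $(v_R-\sigma_nR+c)^+$, extended by zero inside $B_R$, is a subsolution. By comparison it lies below $\min\{w,c\}$.

Let $d=\operatorname{dist}(\cdot,K)$ and let $1-h$ be the capacitary potential of $K$. Thus $h$ is harmonic in $\Omega$, and it is the least positive superharmonic function in $\Omega$ with limit $1$ at infinity. Let $G$ be the Green function of $-\Delta$ in $\Omega$, and let $\mathbf Gf=\int_\Omega G(\cdot,y)f(y)\,dy$ (see \cite{AG}). For $f\geq0$ put
\[
N(f)=\sup_\Omega\frac{\mathbf G(hf)}h,\qquad\text{and let}\qquad L=\sup_\Omega\frac hd,\qquad Q=N(|\nabla^2h|^2).
\]
These numbers may be infinite.

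We define the perimeter, capacity and volume radii of $K$ by
\[
\omega r_P^{n-1}=\inf_D|\partial D|,\qquad (n-2)\omega r_C^{n-2}=\inf_\zeta\int|\nabla\zeta|^2,\qquad \omega r_V^n=n|K|.
\]
Here $D$ runs over the smooth bounded open sets containing $K$, and $\zeta$ over the functions in $C_c^\infty(\R^n)$ equal to $1$ near $K$. For a $C^2$ domain let $H$ be the sum of the principal curvatures of $\partial K$, positive for a ball, and let $r_H=(n-1)/\max H$. For a ball all four radii equal its radius. In general $\rho\leq r_H$ and $r_V\leq r_P,r_C\leq\varrho$.

Finally, $I(\varphi)$ is the set of heights of the bounded solutions of (\ref{EDP}). The letter $C$ denotes positive constants depending only on $n$.

\begin{theorem}\label{mt}
Let $\Omega=\R^n\setminus K$, $n\geq3$, be any exterior domain.

\textup{(i)} For each $\varphi\in C^0(\partial\Omega)$, the set $I(\varphi)$ is empty or is a compact interval $[c_-,c_+]$. Each $c\in I(\varphi)$ is the height of exactly one solution $u_c$. The graphs of these solutions over $\Omega$ foliate the region between $u_{c_-}$ and $u_{c_+}$, and
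\begin{equation}\label{len}
c_+-c_-\leq2\sigma_nr_P .
\end{equation}
If $r_P>0$, equality holds if and only if $K$ is a ball and $\varphi$ is constant.

In the remaining statements $\varphi=0$ and $I(0)=[-c^*,c^*]$.

\textup{(ii)} We have $c^*\leq2/L$ and
\begin{equation}\label{main}
\frac{C^{-1}}{\sqrt{L^2+Q}}\leq c^*\leq\frac{C}{\sqrt{L^2+Q}} .
\end{equation}
In particular, the foliation is nontrivial if and only if $L$ and $Q$ are finite.

\textup{(iii)} For $0<c\leq c^*$ let $\gamma=\gamma(c)=\sup_\Omega\arctan|\nabla u_c|$. The function $c\mapsto c^{-1}\tan(\gamma(c)/2)$ is nondecreasing, so $u_c$ is Lipschitz for $c<c^*$. Moreover $u_{c^*}\in C^{0,1/2}(\overline\Omega)$, and
\begin{equation}\label{up}
c\leq\sigma(\gamma)\min\{r_P,r_C\}.
\end{equation}

\textup{(iv)} If $K$ is the closure of a $C^{2,\alpha}$ domain, then $\gamma$ is a homeomorphism of $(0,c^*]$ onto $(0,\pi/2]$, and
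\begin{equation}\label{low}
c\geq\sigma(\gamma)\,r_H .
\end{equation}
If in addition $K$ is star-shaped, then
\begin{equation}\label{vol}
c\leq\sigma(\gamma)\,r_V .
\end{equation}

In each of \textup{(\ref{up})}, \textup{(\ref{low})} and \textup{(\ref{vol})}, equality holds for some $c\in(0,c^*]$ if and only if $K$ is a ball.
\end{theorem}

\begin{proof}
Steps 1 to 6 prove (i), (iii) and (iv). Steps 7 to 10 prove (ii).

\step{Step 1. The interval.}
If $u_a,u_b$ solve (\ref{EDP}) and have heights $a\leq b$, comparison gives
\begin{equation}\label{lip}
0\leq u_b-u_a\leq b-a\quad\text{in }\overline\Omega,
\end{equation}
with strict inequalities in $\Omega$ if $a<b$. This proves uniqueness. It also shows that solutions whose heights converge do so uniformly on $\overline\Omega$, and hence smoothly on compact subsets of $\Omega$. So $I(\varphi)$ is closed.

Let $a<c<b$. By (\ref{lip}), the subsolution $\max\{u_a,u_b-b+c\}$ lies below the supersolution $\min\{u_b,u_a-a+c\}$. Both equal $\varphi$ on $\partial\Omega$ and tend to $c$, so $c\in I(\varphi)$. By (\ref{lip}) again, $(x,c)\mapsto(x,u_c(x))$ is a homeomorphism of $\Omega\times[a,b]$ onto the region between the two graphs. The boundedness of $I(\varphi)$ is proved in Step 4.

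\step{Step 2. A gradient estimate.}
In this step and the next, $u$ is a solution of height $c>0$ vanishing on $\partial\Omega$, and $\gamma=\sup\theta\leq\pi/2$. Then $0<u<c$ in $\Omega$, and $u$ is harmonic on its graph $M$.

Let $A$ be the shape operator of $M$. Where $\theta>0$, put $e_1=\nabla^Mu/|\nabla^Mu|$. We have $|\nabla^M\theta|=|Ae_1|$ and $\Delta_M\cos\theta=-|A|^2\cos\theta$. Since $g''=-g'\cot\theta/(n-1)$, it follows that
\begin{equation}\label{sub}
\Delta_M\,g(\theta)=g'(\theta)\cot\theta\,\Big(|A|^2-\frac n{n-1}|Ae_1|^2\Big)\geq0 .
\end{equation}
The inequality holds because $\operatorname{tr}A=0$ gives $|A|^2\geq\frac n{n-1}A_{11}^2+2\sum_{j>1}A_{1j}^2$. Equality forces $A$ to be a multiple of the identity on $e_1^\perp$. As $g(\theta)$ is continuous, nonnegative, and subharmonic where it is positive, it is subharmonic on all of $M$.

For $0<t<c$, the maximum principle on $\{u>t\}$ gives $g(\theta)\leq g(\gamma)(c-u)/(c-t)$ there. Letting $t\to0$, and then using (\ref{lim}), we obtain
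\begin{equation}\label{grad}
\psi:=g(\gamma)\Big(1-\frac uc\Big)-g(\theta)\geq0,\qquad c\leq g(\gamma)\lambda .
\end{equation}

We claim that \emph{both inequalities are strict in $\Omega$ unless $K$ is a ball and $u$ is radial}. If the superharmonic function $\psi$ is not identically zero, it is positive. Then $\psi\geq\delta(c-u)$ outside a large ball for some $\delta>0$, and (\ref{lim}) gives $c<g(\gamma)\lambda$.

If $\psi\equiv0$, then $\theta>0$ and equality holds in (\ref{sub}), so the level sets of $u$ are umbilical. By the expansion of $u$, the levels close to $c$ are connected and enclose $K$. They are therefore spheres. Outside one of them, $u$ is radial by uniqueness. So, with a suitable origin, $u$ equals $v:=v_\lambda-\sigma_n\lambda+c$ there. As $c\leq\sigma_n\lambda$, the function $v$ vanishes on a sphere $\partial B_r$. Let $R\geq r$ be minimal with $K\subset\overline B_R$. By analyticity $u=v$ outside $\overline B_R$. If $R>r$, then $u>0$ at a point of $K\cap\partial B_R$, which is impossible. Hence $R=r$ and $u=0$ on $\partial B_r$, so $\partial B_r\subset K$. Since $\Omega$ is connected, $K=\overline B_r$. This proves the claim.

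Now put $\ell=c/\sigma_n$ and write $u=v_\ell(b)$, where $b$ is continuous on $\R^n$ and $b=\ell$ on $K$. By (\ref{grad}) we have $\ell g(\theta)\leq c-u$. In view of (\ref{cat}), this says that $|\nabla b|\leq1$ in $\Omega$. Thus $b$ is $1$-Lipschitz and $u\in C^{0,1/2}(\overline\Omega)$.

\step{Step 3. Proof of \textup{(\ref{up})}.}
By Step 2, inequality (\ref{up}) and its equality case follow from
\begin{equation}\label{lam}
\lambda\leq(\sin\gamma)^{\frac1{n-1}}\min\{r_P,r_C\}.
\end{equation}
The bound by $r_P$ holds because $F\leq|\partial D|\sin\gamma$ for every admissible $D$.

For a regular value $t\in(0,c)$, the measure $\mu_t=F^{-1}\sin\theta\,d\mathcal H^{n-1}$ on $\{u=t\}$ has mass one. Let $J(t)=\int g(\theta)\,d\mu_t$. For $0\leq\chi\in C_c^\infty(0,c)$, subharmonicity and the coarea formula give
\[
0\leq\int_Mg(\theta)\,\Delta_M\chi(u)=F\int_0^c\chi''(t)J(t)\,dt .
\]
So $J$ agrees a.e.\ with a convex function. By (\ref{lim}), $J(t)/(c-t)\to1/\lambda$ as $t\to c$. Hence $J(t)\geq(c-t)/\lambda$ a.e.

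Define $\beta\in(0,\gamma]$ by $g(\beta)=c/\lambda$. If $\Psi\circ g^{-1}$ is convex and increasing, the coarea formula and Jensen's inequality give
\begin{equation}\label{jen}
\int_\Omega\Psi(\theta)\sin\theta\tan\theta\,dx=F\int_0^c\!\!\int\Psi(\theta)\,d\mu_t\,dt\geq F\lambda\int_0^\beta\Psi g'\,d\theta .
\end{equation}
We may take $\Psi=-\cos\theta$, since $\sin\theta/g'(\theta)$ is positive and increasing. This yields
\[
\int_\Omega|X_u|^2\leq\frac{F\lambda}{n-2}(\sin\beta)^{\frac{n-2}{n-1}} .
\]
For every admissible $\zeta$ we have $F=-\int_\Omega X_u\cdot\nabla\zeta$. By the Cauchy--Schwarz inequality, $F\leq\omega r_C^{n-2}\lambda(\sin\beta)^{\frac{n-2}{n-1}}$, which completes the proof of (\ref{lam}).

\step{Step 4. Proof of \textup{(\ref{len})}.}
Take two distinct elements of $I(\varphi)$. After adding a constant to $\varphi$, they are $\pm c$ with $c>0$. The supersolution
\[
w=\min\{u_c,-u_{-c}\}
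\]
equals $-|\varphi|$ on $\partial\Omega$ and tends to $c$. The unbounded component $\Omega'$ of $\{w>0\}$ is an exterior domain, and $w=0$ on $\partial\Omega'$. By (P) there is a solution $u\leq w$ in $\Omega'$, of height $c$, vanishing on $\partial\Omega'$. We show that its flux $F=\omega\lambda^{n-1}$ is at most $|\partial D|$ for every smooth bounded open $D\supset K$, although $D$ need not contain $\R^n\setminus\Omega'$.

Let $B_R$ contain $\overline D$ and $\R^n\setminus\Omega'$. By the strong maximum principle, either $u=w$ or $u<w$ in $\Omega'$. In the first case put $\tilde w=w$. In the second, choose $t>0$ with $u+t<w$ on $\{R\leq|x|\leq R+1\}$, and put $\tilde w=\min\{w,u+t\}$ in $\Omega'$ and $\tilde w=w$ elsewhere. Then $\tilde w=w$ near $\partial\Omega'$. So in both cases $\tilde w$ is, locally in $\Omega$, a minimum of finitely many solutions. It is therefore a weak supersolution: $\int X_{\tilde w}\cdot\nabla\zeta\geq0$ for all Lipschitz $\zeta\geq0$ with compact support in $\Omega$. Take
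\[
\zeta=\min\{1,\ \varepsilon^{-1}\operatorname{dist}(x,D),\ (R+1-|x|)^+\}
\]
and let $\varepsilon\to0$. Since $|X_{\tilde w}|\leq1$, we get $F\leq|\partial D|$.

Thus $\lambda\leq r_P$, and (\ref{grad}) applied in $\Omega'$ gives $c\leq\sigma_nr_P$. Hence $I(\varphi)$ is bounded and (\ref{len}) holds.

If $c=\sigma_nr_P$, Step 2 shows that $\Omega'$ is the exterior of a ball and that $u=v_\lambda$. Since $w\geq v_\lambda$ in $\Omega'$ and $w=0$ on $\partial\Omega'$, the function $w$ is not Lipschitz near any point of $\partial\Omega'$. So $\partial\Omega'\subset K$. It follows that $\Omega=\Omega'$ and $\varphi=0$. The converse is shown by the solutions $\pm v_\lambda$. This proves (i).

\step{Step 5. Monotonicity.}
Let $\varphi=0$ and $0<c'<c\leq c^*$. Extend $u=u_c$ and $v=u_{c'}$ by zero on $K$. Give the half-space $\{(x,z):z>0\}$ its hyperbolic metric, and let $E=\{z>0,\ z\geq u(x)\}$. We claim that
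\begin{equation}\label{hyp}
\operatorname{dist}_{\mathbb H}\big((x,v(x)),E\big)\geq\log(c/c')\qquad\text{for all }x\in\Omega .
\end{equation}

Suppose not. For small $\varepsilon>0$, the function $\operatorname{dist}_{\mathbb H}((x,v(x)-\varepsilon),E)$ on $\{v>\varepsilon\}$ then takes a value below $\log(c/c')$. It tends to $\infty$ at $\{v=\varepsilon\}$ and to $\log(c/(c'-\varepsilon))$ at infinity. So its minimum points form a nonempty compact set. Let $O\Subset\{v>\varepsilon\}$ be an open neighborhood of this set, and let $f=v-\varepsilon+\delta e^{kx_1}$. Choose $k$ large and then $\delta>0$ small. Then $\M(f)>0$ and $f<u$ on $\overline O$, and the distance from $(x,f(x))$ to $E$ attains its minimum over $\overline O$ at a point of $O$.

The corresponding shortest geodesic, parametrized by arc length on $[0,l]$, runs from the graph of $u|_\Omega$ to the graph of $f$ and is orthogonal to both. It starts downwards, and so it descends throughout. Along it $j=1/z$ satisfies $j''=j$. At each end $j'/j=\cos\theta$, where $\theta$ is the inclination of the graph met there. The hyperbolic mean curvatures at the ends, taken as traces and for the upward normals, are
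\[
H_0=z\M(u)+n\cos\theta,\qquad H_l=z\M(f)+n\cos\theta .
\]
Sum the second variations of length over the fields $jE_1,\dots,jE_n$, where the $E_i$ form a parallel orthonormal normal frame. Since $j'^2+j^2=(jj')'$, we get
\[
0\leq n\int_0^l(j'^2+j^2)+j(0)^2H_0-j(l)^2H_l=j(0)\M(u)-j(l)\M(f)<0 .
\]
This contradiction proves (\ref{hyp}).

Let $x_0\in K$ and $\gamma=\gamma(c)$. The set $E$ contains the Euclidean rays from $(x_0,0)$ with angle of elevation at least $\gamma$. Let $x\in\Omega$, and let $\tau<\gamma$ be the elevation of $(x,v(x))$ seen from $(x_0,0)$. A circular arc centered at $(x_0,0)$ joins this point to $E$, and its hyperbolic length is
\[
\int_\tau^\gamma\frac{dt}{\sin t}=\log\frac{\tan(\gamma/2)}{\tan(\tau/2)} .
\]
By (\ref{hyp}) we have $\tau\leq\gamma'$, where $\tan(\gamma'/2)=(c'/c)\tan(\gamma/2)$. Hence $0\leq v\leq d\tan\gamma'$. For $\xi\in\R^n$, comparison in $\Omega\cap(\Omega-\xi)$ now gives $v(x+\xi)-v(x)\leq|\xi|\tan\gamma'$. So $\gamma(c')\leq\gamma'$, and (iii) is proved.

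\step{Step 6. Proof of \textup{(iv)}.}
By Theorem 1 of \cite{ABR}, for each $\gamma\in(0,\pi/2)$ there is a bounded positive solution in $C^{2,\alpha}(\overline\Omega)$, vanishing on $\partial\Omega$, with $\max_{\partial\Omega}\theta=\sup_\Omega\theta=\gamma$. The function $\gamma(c)$ is strictly increasing by Step 5. It is therefore a homeomorphism of $(0,c^*]$ onto $(0,\pi/2]$, and these solutions are the $u_c$ with $0<c<c^*$. For a ball, (\ref{low}) and (\ref{vol}) are equalities. We assume that $K$ is not a ball and prove that they hold strictly.

Let $c<c^*$ and fix $B_R\supset K$. By Step 2 there is $\delta>0$ with $\psi\geq\delta u_c$ on $\partial B_R$. By the maximum principle on the graph, the same holds in $\Omega\cap B_R$. We can keep $\delta$ fixed as $c\to c^*$, because $\psi>0$ also for $c=c^*$.

Let $e$ be the unit normal of $\partial\Omega$ pointing into $\Omega$, and let $p\in\partial\Omega$ be a point where $\theta=\gamma$. Then $\psi(p)=0$, so $\partial_e\psi(p)\geq\delta\tan\gamma$. At $p$ the equation $\M(u_c)=0$ reads $\partial_e\theta=-H\tan\gamma$. Hence
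\[
g'(\gamma)\max H\geq g(\gamma)/c+\delta .
\]
This persists as $c\to c^*$. Since $g/g'=(n-1)\sigma$, we get $c>\sigma(\gamma)r_H$.

Now let $K$ be star-shaped about the origin, and let $u=u_c$ with $c<c^*$. The field $Y=(W-1)x-(x\cdot\nabla u)X_u$ is $O(|x|^{3-2n})$ at infinity. It satisfies $Y\cdot e=-(1-\cos\theta)\,x\cdot e$ on $\partial\Omega$, and
\[
\operatorname{div}Y=\Psi(\theta)\sin\theta\tan\theta,\qquad\Psi(\theta)=\frac n{1+\cos\theta}-1 .
\]
This $\Psi$ is a convex increasing function of $-\cos\theta$, so (\ref{jen}) applies. Differentiation shows that $\int_0^\beta\Psi g'=(1-\cos\beta)(\sin\beta)^{-\frac n{n-1}}$. Since $x\cdot e\geq0$ and $\int_{\partial\Omega}x\cdot e=\omega r_V^n$, the divergence theorem gives
\[
c^nk(\beta)\leq(1-\cos\gamma)\,r_V^n,\qquad k(\beta):=\frac{1-\cos\beta}{\sigma(\beta)^n}.
\]
By continuity this also holds for $c=c^*$. From (\ref{sig}),
\[
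\frac{k'}k=\frac1{\sin\beta}-\frac{\cot\beta}{n-1}-\frac n{(n-1)\sigma(\beta)}\leq\frac1{\sin\beta}\Big(1-\frac n{(n-1)\sigma_n}\Big)<0,
\]
because $(n-1)\sigma_n\leq\int_0^{\pi/2}(\sin t)^{-1/2}dt=2.62\ldots<n$. Step 2 gives $\beta<\gamma$. So $k(\beta)>k(\gamma)$, and $c<\sigma(\gamma)r_V$.

\step{Step 7. A change of unknown.}
We return to an arbitrary $\Omega$. Call a positive function $U\in C^2(\Omega)$ \emph{$\delta$-flat} if
\[
U/d+|\nabla U|+d\,|\nabla^2U|\leq\delta .
\]
Let $U$ be $\delta$-flat, with $\delta$ small in terms of $n$. With $p=\nabla U(y)$, set
\begin{equation}\label{eps}
x=y-\frac{2U(y)\,p}{1+|p|^2},\qquad u(x)=\frac{2U(y)}{1+|p|^2}.
\end{equation}
The displacement $x-y$, extended by zero on $K$, is continuous, and its derivative in $\Omega$ is at most $C\delta^2$. So it is $\frac12$-Lipschitz on $\R^n$. Hence $y\mapsto x$ is a homeomorphism of $\R^n$ fixing $K$, and a $C^1$ diffeomorphism of $\Omega$. Thus $u$ is well defined on $\Omega$ and vanishes continuously on $\partial\Omega$.

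Let $\mathcal R$ be the reflection of $\R^{n+1}$ in the hyperplane orthogonal to $(-p,1)$, and put
\[
\nu=-\mathcal R(0,1)=\frac{(-2p,\,1-|p|^2)}{1+|p|^2},\qquad S=\frac{2\nabla^2U}{1+|p|^2}.
\]
The graph of $u$ is parametrized by $Z(y)=(y,U)+U\nu$. Differentiation gives
\[
d\nu(\xi)=-\mathcal R(S\xi,0),\qquad dZ(\xi)=\mathcal R(\xi-US\xi,0).
\]
So $\nu$ is the upward unit normal of the graph. As $\nu$ is $C^1$, we have $u\in C^2(\Omega)$. If $s_i$ are the eigenvalues of $S$, the principal curvatures are
\[
\frac{s_i}{1-Us_i}=s_i+\frac{Us_i^2}{1-Us_i}.
\]
Since $|p|$ and $|Us_i|$ are small, summation gives
\begin{equation}\label{eq}
\frac{1+|p|^2}2\,\M(u)(x)=\Delta U+b\,U|\nabla^2U|^2,\qquad1\leq b(y)\leq3 .
\end{equation}

Conversely, every $\delta$-flat $u$ arises by (\ref{eps}) from a $C\delta$-flat $U$. To see this, put $q=\nabla u/(1+W)$ and
\[
y=x+uq,\qquad U(y)=\tfrac12u\,(1+|q|^2).
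\]
As before, $x\mapsto y$ is a diffeomorphism of $\Omega$ with $\frac12$-Lipschitz displacement. From $\nabla u=2q/(1-|q|^2)$ one gets $dU=q\cdot dy$. Hence $\nabla U(y)=q(x)$, which gives both (\ref{eps}) and the flatness of $U$. Note that $|\nabla U|=\tan(\theta/2)$.

\step{Step 8. Three linear estimates.}
Write
\[
\Delta_hm=h^{-1}\Delta(hm)=\Delta m+2h^{-1}\nabla h\cdot\nabla m .
\]
For $x\in\Omega$, let $B_x$ and $B_x'$ be the balls centered at $x$ with radii $d(x)/4$ and $d(x)/8$.

\smallskip
\noindent(A) \emph{If $m\in C^2(\Omega)$, $0\leq m\leq a$ and $\Delta_hm\geq f\geq0$, then $N(f)\leq a$.}

Indeed, $V=(a-m)h$ is nonnegative and $-\Delta V\geq hf$. The Riesz decomposition gives $\mathbf G(hf)\leq V\leq ah$.

\smallskip
\noindent(B) \emph{If $f_1,f_2\geq0$ are continuous and $\fint_{B_y'}f_1\leq\fint_{B_y}f_2$ for all $y\in\Omega$, then $N(f_1)\leq CN(f_2)+C\sup d^2f_1$.}

Multiply the hypothesis by $G(x,y)h(y)$ and integrate in $y$. If $|y-z|<d(z)/9$ then $z\in B'_y$, and if $z\in B_y$ then $|y-z|<d(z)/3$. So Fubini's theorem and Harnack's inequality give
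\[
\int_\Omega hf_1(z)\fint_{B(z,d(z)/9)}G(x,y)\,dy\,dz\leq C\int_\Omega hf_2(z)\fint_{B(z,d(z)/3)}G(x,y)\,dy\,dz .
\]
The mean on the right is at most $G(x,z)$, by superharmonicity. The mean on the left equals $G(x,z)$ unless $|x-z|\leq d(z)/9$, in which case $z\in\overline{B_x'}$. Finally, $G(x,z)\leq C|x-z|^{2-n}$ shows that $B_x'$ contributes at most $Ch(x)\sup d^2f_1$ to $\mathbf G(hf_1)(x)$. This proves (B).

\smallskip
\noindent(C) \emph{Let $V_1,V_2\in C^2(\Omega)$ be positive, with $V_1=mV_2$ and $V_2\leq\kappa d$. If $\bar m$ is the mean of $m$ on $B_x$, then}
\[
\fint_{B_x'}|\nabla^2V_1|^2\leq C\fint_{B_x}\big(\bar m^2|\nabla^2V_2|^2+(\Delta V_1)^2+\kappa^2|\nabla m|^2\big).
\]

For this, apply the interior estimate
\[
\fint_{B_x'}|\nabla^2V|^2\leq C\fint_{B_x}\big((\Delta V)^2+d(x)^{-4}V^2\big)
\]
to $V=V_1-\bar mV_2=(m-\bar m)V_2$, and use Poincar\'e's inequality for $m$.

\step{Step 9. The upper bounds in \textup{(ii)}.}
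We may assume $c^*>0$. Let $c=tc^*$ with $t>0$ small. By Step 5, $u_c$ satisfies $\tan(\theta/2)\leq t$. By the interior estimates, $u_c$ is then $Ct$-flat. Fix $t=t(n)$ so small that Step 7 applies and produces a $1$-flat $U$ satisfying (\ref{eq}). Then
\[
U|\nabla^2U|^2\leq-\Delta U\leq3U|\nabla^2U|^2,\qquad U\leq td,\qquad\lim_{|y|\to\infty}U=c/2 .
\]
The minimality of $h$ gives $m:=h/U\leq2/c$. In particular $L\leq2t/c=2/c^*$.

Since $\Delta_h(1/m)=\Delta U/h\leq-|\nabla^2U|^2/m$, the chain rule gives
\[
\Delta_h(m^2)=-2m^3\Delta_h(1/m)+6|\nabla m|^2\geq f,\qquad f:=m^2|\nabla^2U|^2+|\nabla m|^2 .
\]
By (A), $N(f)\leq4/c^2$.

Harnack's inequality holds on $B_x$ for $h$. It also holds for $U$, because $|\Delta U|\leq3U/d^2$. Hence $\bar m\leq Cm$ on $B_x$, and (C) with $V_1=h$, $V_2=U$ gives
\[
\fint_{B'_x}|\nabla^2h|^2\leq C\fint_{B_x}f .
\]
Moreover $d|\nabla^2h|\leq Ch/d\leq CL$. By (B) we conclude that $Q\leq C/c^2+CL^2\leq C/(c^*)^2$.

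\step{Step 10. The lower bound in \textup{(ii)}.}
We may assume $L^2+Q<\infty$. Put $\varepsilon=\eta/\sqrt{L^2+Q}$, where $\eta=\eta(n)>0$ will be small. We construct a supersolution by a fixed point argument.

Let $\mathcal F$ be the set of continuous functions $f$ on $\Omega$ such that
\[
0\leq f\leq d^{-2},\qquad N(f)\leq1,\qquad[f]_{1/2;B_x}\leq d(x)^{-5/2}\ \text{ for all }x\in\Omega,
\]
where the bracket is the H\"older seminorm. This set is nonempty and convex. By the Arzel\`a--Ascoli theorem and Fatou's lemma, it is compact for locally uniform convergence.

For $j\in\mathbb N$ let $\chi_j=\min\{1,(j-|\log d|)^+\}$. This function has compact support in $\Omega$, and $|\nabla\chi_j|\leq1/d$. For $f\in\mathcal F$ define
\[
m=1+\frac{\mathbf G(\chi_jhf)}h,\qquad U=\varepsilon mh,\qquad Tf=6|\nabla^2U|^2 .
\]
Then $1\leq m\leq2$ and $\Delta U=-\varepsilon\chi_jhf$. Harnack's inequality and the interior Schauder estimates give, at each $x\in\Omega$ and uniformly in $j$,
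\begin{equation}\label{sch}
U+d|\nabla U|+d^2|\nabla^2U|+d^{5/2}[\nabla^2U]_{1/2;B_x}\leq C\varepsilon h\leq C\eta\,d .
\end{equation}
So for small $\eta$ the function $Tf$ satisfies the first and third conditions defining $\mathcal F$.

For the second condition, note that
\[
\Delta_h\big((2-m)^2\big)=2|\nabla m|^2+2(2-m)\chi_jf\geq|\nabla m|^2 .
\]
By (A), $N(|\nabla m|^2)\leq1$. Also $(\Delta U)^2\leq\varepsilon^2L^2f$. So (C) with $V_1=U$, $V_2=\varepsilon h$ gives
\[
\fint_{B_x'}|\nabla^2U|^2\leq C\varepsilon^2\fint_{B_x}\big(|\nabla^2h|^2+L^2f+L^2|\nabla m|^2\big).
\]
By (B) and (\ref{sch}), for small $\eta$,
\[
N(Tf)\leq C\varepsilon^2(Q+L^2)+C\eta^2\leq C\eta^2\leq1 .
\]

Thus $T$ maps $\mathcal F$ into itself. It is continuous: as $\chi_j$ has compact support, $U$ depends continuously on $f$ in $C^0_{\rm loc}$, and hence in $C^2_{\rm loc}$ by (\ref{sch}). The Schauder--Tychonoff theorem gives a fixed point. The corresponding function $U_j$ satisfies $\Delta U_j=-6\varepsilon\chi_jh|\nabla^2U_j|^2$.

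By (\ref{sch}), a subsequence of $(U_j)$ converges in $C^2_{\rm loc}(\Omega)$ to a $C\eta$-flat function $U$ with
\[
\varepsilon h\leq U\leq2\varepsilon h,\qquad\Delta U=-6\varepsilon h|\nabla^2U|^2\leq-3U|\nabla^2U|^2 .
\]
Let $u$ be given by (\ref{eps}). It is positive and bounded, it vanishes on $\partial\Omega$, and $\M(u)\leq0$ by (\ref{eq}). Since $u(x)\geq U(y)$, we have $\liminf_{|x|\to\infty}u\geq\varepsilon$. By (P), $c^*\geq\varepsilon$. This proves (\ref{main}), and the theorem.
\end{proof}

\noindent\textbf{Remarks.}

\noindent(a) In the setting of \cite{ABR}, the case $c=c^*$ of the theorem refines (\ref{old}) to
\[
\sigma_n\rho\leq\sigma_nr_H\leq c^*\leq\sigma_n\min\{r_P,r_C\}\leq\sigma_n\varrho .
\]
The continuity of the top leaf already follows from (\ref{lip}), and the half catenoid shows that the exponent $1/2$ cannot be raised. The volume bound (\ref{vol}) is false for general smooth $K$. Indeed, there are smoothly embedded balls in $\R^3$ with uniformly bounded mean curvature and arbitrarily small volume \cite{FNT}, and by (\ref{low}) their values of $c^*$ stay away from zero.

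\medskip
\noindent(b) Every $C^{1,\alpha}$ exterior domain, $0<\alpha<1$, has $c^*>0$. Near $\partial\Omega$, the quantities $h/d$ and $|\nabla h|$ lie between positive constants and $|\nabla^2h|=O(d^{\alpha-1})$. So $L<\infty$, and outside a compact subset of $\Omega$ the function $|\nabla^2h|^2$ is bounded by a multiple of
\[
\Delta_h(h^{2\alpha})=2\alpha(2\alpha+1)h^{2\alpha-2}|\nabla h|^2 .
\]
By the maximum principle, $N$ is finite on bounded functions of compact support. Hence (A) gives $Q<\infty$.

\medskip
\noindent(c) The term $Q$ cannot be omitted: there is a $C^1$ domain with $h\in C^1(\overline\Omega)$ and $c^*=0$. Let $e$ be a unit vector, $\phi(x)=|x+e|^{2-n}$ and $r_k=\tau^k$. For small $\tau>0$, and then small $\varepsilon>0$, set
\[
\Phi(x)=\phi(x)+\varepsilon\sum_{k\geq1}\frac{(-1)^k}{\sqrt k}\,r_k\,\phi(x/r_k)\quad\text{on }\Sigma=\{|x+e|\geq1-|x|/4\}.
\]
On $\Sigma$ we have $|x+r_ke|\geq(|x|+r_k)/5$. So $\nabla\phi(x/r_k)$ equals $\nabla\phi(0)+O(|x|/r_k)$ if $r_k\geq2|x|$, and is $O((r_k/|x|)^{n-1})$ otherwise. As the signs alternate, the series converges in $C^1(\Sigma)$. Hence $\Omega=\{x\in\Sigma:\Phi(x)<\Phi(0)\}$ is the exterior of a small $C^1$ perturbation of a sphere, and $h=1-\Phi/\Phi(0)$. In particular $L<\infty$.

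On the ball $D_k=B(r_ke,r_k/4)$, the $k$-th term dominates the Hessian when $k$ is large. So, with constants independent of $k$, we have $|\nabla^2h|\gtrsim k^{-1/2}r_k^{-1}$ and $h\asymp r_k$ on $D_k$. The boundary Harnack principle for Lipschitz domains \cite{AG} gives $\liminf_{x\to0}G(x,y)/h(x)\gtrsim r_k^{1-n}$ for $y\in D_k$. By Fatou's lemma, $Q\gtrsim\sum1/k=\infty$.

\medskip
\noindent(d) The empty case in (i) occurs whenever $K$ is not a single point. Let $\overline B_\varrho$ be the smallest closed ball containing $K$, let $R>\varrho$, and let $u$ be a solution of height $c$. The function $v_R-\sigma_nR\pm(c-u)$ tends to zero at infinity. It cannot have a maximum on $\partial B_R$, where its radial derivative is $+\infty$. So it is nonpositive, and letting $R\to\varrho$ gives $|u-c|\leq\sigma_n\varrho$ on $\partial B_\varrho$. This sphere contains at least two points of $\partial\Omega$. If the values of $\varphi$ at these points differ by more than $2\sigma_n\varrho$, then (\ref{EDP}) has no bounded solution.

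\begin{thebibliography}{ABR}
\bibitem[AM]{AM} V. Agostiniani, L. Mazzieri, \emph{Monotonicity formulas in potential theory}, arXiv:1606.02489.
\bibitem[ABR]{ABR} A. Aiolfi, D. Bustos, J. Ripoll, \emph{On the existence of foliations by solutions to the exterior Dirichlet problem for the minimal surface equation}, arXiv:2012.14003.
\bibitem[AG]{AG} D. Armitage, S. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.
\bibitem[B]{B} A. Benedetti, \emph{The exterior Dirichlet problem for the Weingarten equation}, arXiv:2611.34376.
\bibitem[BF]{BF} M. Bildhauer, M. Fuchs, \emph{On the exterior Dirichlet problem for variational integrals with linear growth: existence, uniqueness and regularity of solutions from the class $BV$}, arXiv:2612.04087.
\bibitem[E]{E} C. L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space}, preprint, Princeton, 1984.
\bibitem[FNT]{FNT} V. Ferone, C. Nitsch, C. Trombetti, \emph{On the maximal mean curvature of a smooth surface}, arXiv:1604.06042.
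\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem[KV]{KV} N. Kalton, I. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.
\bibitem[Kr]{Kr} R. Krust, \emph{Remarques sur le probl\`eme ext\'erieur de Plateau}, Duke Math. J. 59 (1989), 161--173.
\bibitem[KT]{KT} N. Kutev, F. Tomi, \emph{Existence and nonexistence for the exterior Dirichlet problem for the minimal surface equation in the plane}, Differential Integral Equations 11 (1998), 917--928.
\bibitem[K]{K} E. Kuwert, \emph{On solutions of the exterior Dirichlet problem for the minimal surface equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 445--451.
\bibitem[La]{La} M. Lai, \emph{Overdetermined boundary problems for maximal graphs}, arXiv:2611.04132.
\bibitem[RT]{RT} J. Ripoll, F. Tomi, \emph{On solutions to the exterior Dirichlet problem for the minimal surface equation with catenoidal ends}, Adv. Calc. Var. 7 (2014), 205--226.
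\bibitem[S]{S} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.
\bibitem[T]{T} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014), 690--720.
\end{thebibliography}

\end{document}
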